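# Scaling Exponents of Turbulence with a Local Eddy Viscosity and an Energy-Conserving Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eddy viscosity approximation is closed by letting the viscosity fluctuate with the local velocity differences and by returning the energy it removes, at the same place, to scales $\lambda$ times smaller. The advective term and the pressure are kept. For large $\lambda$ and strong eddy damping we prove that stationary solutions exist, that $\xi_3=1$, and that all other positive moments of velocity differences scale anomalously. For $n\ge2$ the exponents $\xi_n$ are found explicitly to leading order in $1/\ln\lambda$, and the ratios of the anomalies contain no adjustable parameter.

---

In the inviscid limit, the longitudinal velocity difference $\Delta u$ across a distance $r$ obeys Kolmogorov's law [1]

$$\langle(\Delta u)^3\rangle=-\tfrac45\,\mathcal E r, \tag{1}$$

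where $\mathcal E$ is the mean dissipation rate. Dimensional analysis then suggests $S_n(r)=\langle|\Delta u|^n\rangle\propto r^{\xi_n}$ with $\xi_n=n/3$. The measured exponents exceed $n/3$ for $n<3$ and fall short of it for $n>3$. This anomaly has long been attributed to fluctuations of the dissipation [2] or of the local energy flux [3].

Anomalous exponents have been derived from an equation of motion mainly in linear problems. These include a scalar in a white-in-time flow [4] and, recently with rigorous two-sided bounds at small Hurst exponent, a scalar in a frozen flow [5]. For the velocity, Yakhot [6] replaced the Navier–Stokes equations by a Langevin equation with a non-fluctuating eddy viscosity and obtained

$$\xi_n\approx-1.1815+(1.3958+1.1210\,n)^{1/2}. \tag{2}$$

The advective term was absorbed into an unknown force, whose correlation with $(\Delta u)^{n-1}$ was assumed proportional to $S_n$. The later theory [7] and the She–Leveque formula [8] also rest on statistical hypotheses.

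Dynamical cascade models need fewer hypotheses but give up the equations of a fluid. Eggers [9] introduced energy-conserving Langevin cascades, and Olla [10] studied a closure for wave packets. Hierarchies of scalar stochastic equations with separated time scales are known to give products of gamma variables [11]. Mailybaev [12] obtained a formal weak-noise expansion of the exponents in a nonlinear shell model. Intermittent weak solutions of the Euler equations also exist [13], but their intermittency is built into the construction.

Here we take the Langevin picture of [6, 9], determine the force from the local energy balance, and restore the advective term and the pressure. The closure is a model, but no assumption is made about the statistics of its solutions. We know of no published derivation of explicit anomalous exponents, with controlled error, for a three-dimensional closure that retains these two terms.

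Consider a solenoidal field $u$ of zero mean on the torus $(\mathbb R/2\pi\mathbb Z)^3$. Brackets denote the average over the ensemble and over $x$, and $\|f\|_n=\langle|f|^n\rangle^{1/n}$. In $S_n$ we also average over the direction of the displacement.

The operator $\mathcal S=\sqrt2\,(-\nabla^2)^{-1/2}\,\mathrm{sym}\nabla$ maps solenoidal fields isometrically into traceless symmetric tensor fields. We extend it by zero on gradients. For each wave vector $k$, $Q=\mathcal S\mathcal S^*$ is a projection of rank two in the five-dimensional space of such tensors.

Let $\varphi\ge0$ be smooth and radial, supported in $3/4\le|k|\le2$ and equal to one on the plateau $1\le|k|\le3/2$. Let the multipliers $\varphi_i=\varphi(2^{-i}k)$ satisfy $\sum_{i\ge0}\varphi_i^2=1$ for $|k|\ge1$. The normalized strain in shell $i\ge0$ is

$$U_i=2^{i/3}\varphi_i\mathcal Su. \tag{3}$$

For $i<0$ let $U_i$ be a constant unit tensor, which represents the large-scale source.

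Write $\tilde w=1+|w|$, let $G(w)\propto\tilde w^{-12}$ have unit integral over $\mathbb R^3$, and let $\lambda=2^q$ with $q$ an integer. Define

$$m_i^2(x)=\sum_{d\in\mathbb Z}2^{-\theta|d|}\int G(w)\,|U_{i+d}(x+\Lambda2^{-i}w)|^2dw,\qquad B_i^2=\sum_{b\ge1}4^{-b}m_{i-bq}^2,\qquad\gamma_i=B_i+\delta m_i. \tag{4}$$

Thus $m_i$ is the local amplitude near shell $i$, and $B_i$ is the local amplitude of the larger eddies. The eddy viscosity of shell $i$ is of order $\kappa2^{-4i/3}\gamma_i$, a mixing-length formula of Smagorinsky's type [14]. It removes energy at the local rate $\kappa H_i$, where

$$H_i=\gamma_i|U_i|^2\quad(i\ge0),\qquad H_i=1\quad(i<0). \tag{5}$$

This energy is handed to shell $i+q$ by a random stress. The equation of motion is

$$du+(u\cdot\nabla u+\nabla p)\,dt=-\kappa\sum_{i\ge0}2^{i/3}\mathcal S^*\varphi_i(\gamma_iU_i)\,dt+\sum_{i\ge0}\Big(\frac{2\kappa}{A_i}\Big)^{1/2}\mathcal S^*\chi_i\big(H_{i-q}^{1/2}\,dW_i\big). \tag{6}$$

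The $dW_i$ are independent five-component space-time white noises, taken in the Itô sense. The multiplier is $\chi_i=\chi(2^{-i}k)$, where $\chi$ is smooth, radial, supported inside the plateau and nonzero at $|k|=\sqrt2$. The normalization $A_i=2\sum_k\chi_i^2$ makes the mean power of the $i$th force exactly $\kappa\langle H_{i-q}\rangle$.

The closure therefore conserves energy in the mean, and the source supplies the power $\kappa q$. Apart from the source, (6) is invariant under $u\to cu$, $t\to t/c$ for $c>0$, as the Euler equations are. The molecular viscosity is zero.

Fix a maximal order $n_0\ge3$ and put $\theta=16n_0+22$. We call a stationary martingale solution of (6) *regular* if

$$\sup_{i\ge0}\,2^{-i/20}\|U_i\|_{2n_0}<\infty. \tag{7}$$

The exponents that replace (2) are

$$\xi_n=\frac n3-\frac{\ln M_n}{\ln\lambda},\qquad M_n=\Big(\frac25\Big)^{n/3}\frac{\Gamma(5/2+n/3)}{\Gamma(5/2)}. \tag{8}$$

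**Theorem.** *Let $\Lambda$ be large enough, depending on $n_0$, and let $\eta>0$. If $\delta$ is small enough, and then $\lambda$ and $\kappa$ are large enough, regular stationary solutions of (6) exist. Each of them satisfies, for all $r\le1/\lambda$ and all real $n\in[2,n_0]$,*

$$c_\lambda\,r^{\xi_n+\eta/\ln\lambda}\le S_n(r)\le C_\lambda\,r^{\xi_n-\eta/\ln\lambda}, \tag{9}$$

$$c_\lambda\,r\le S_3(r)\le C_\lambda\,r, \tag{10}$$

*with positive constants independent of $r$.*

Since $M_2=0.9577\ldots<1$, for small $\eta$ the ratio $S_2/r^{2/3}$ tends to zero as a power of $r$. Hölder's inequality and (10) then show that $S_n/r^{n/3}$ tends to zero as a power for every $0<n<3$, and to infinity as a power for every $n>3$. All positive moments except the third are therefore anomalous, including those with $n<1$, as asserted in [6].

The parameters $\kappa,\delta,\Lambda,\theta$ and the shapes of the filters do not appear in (8). The last parameter, $\lambda$, cancels in the ratios

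$$\frac{n/3-\xi_n}{2-\xi_6}=\frac{\ln M_n}{\ln(7/5)}, \tag{11}$$

which equal $-0.128$, $0.238$, $0.574$ and $2.09$ for $n=2,4,5,8$.

The origin of (8) is simple. Shell $i$ is $\lambda$ times smaller and $\lambda^{2/3}$ times faster than the shell that feeds it, so it sees a nearly constant input and viscosity. Its strain becomes an isotropic Gaussian tensor whose mean dissipation equals the input. The strain has five components, so $H_i/H_{i-q}$ is distributed as $\chi^2_5/5$, whatever the viscosity is. The moment of order $n/3$ of this variable is $M_n$. What must be shown is that this picture holds for the moments, over arbitrarily many steps, while advection couples all the shells.

We now prove the theorem. Constants $C,c$ may depend on $n_0$ and $\Lambda$. They do not depend on $\delta,\lambda,\kappa$, the shell or the solution unless a subscript says so. Put $\varepsilon=\lambda^{-1/3}+\kappa^{-1}$ and $D=8n_0$. By $o(1)$ we mean a quantity that becomes uniformly small when $\delta$ is taken small and then $\varepsilon$ is taken small.

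The form of $G$ gives, with an absolute constant,

$$m_i(x+\Lambda2^{-i}w)\le\tilde w^6m_i(x),\qquad|m_i(x+\Lambda2^{-i}w)-m_i(x)|\le C|w|\tilde w^6m_i(x),\qquad m_{i+d}\le2^{(\theta/2+5)|d|}m_i. \tag{12}$$

The same bounds hold for $B_i$, with $\Lambda\lambda$ in place of $\Lambda$. Since $U_i$ is band-limited, (4) also gives

$$|U_i|+2^{-i}|\nabla U_i|\le Cm_i,\qquad m_{i-bq},\,B_{i-bq}\le2^bB_i,\qquad H_{i-q}\le CB_i^3. \tag{13}$$

For a nonnegative sequence $f$, define its envelope $f_i^*=\sup_l\rho(i-l)f_l$, where $\rho(d)=(2/3)^{d/q}$ for $d\ge0$ and $\rho(d)=2^{d/10}$ for $d\le0$. Then $f^{**}=f^*$, and $\rho(d)\ge2^{-|d|/10}$ for $q\ge6$. Fix $n$, let $Y$ be the envelope of $\|U_i\|_n$, which is finite by (7), and let $e_i=\|H_i^{1/3}\|_n$. Minkowski's and Hölder's inequalities give

$$\|m_i\|_n+\|B_i\|_n+e_i\le CY_i. \tag{14}$$

Fix a shell $i\ge0$ and a point $x$, and measure time in units of $\tau_i=(\kappa2^{2i/3})^{-1}$. We say that a random quantity is $O(\beta)$ if its $L^{n/2}$ norm is at most $C\beta Y_i^2$.

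We shall apply Itô's formula to functions $\Phi$ of the field translated by $x$. By stationarity the mean drift of $\Phi$ vanishes. The martingale parts are square integrable by (7).

The noise in $U_l(y)$ has covariance, per time $\tau_l$,

$$2\int\mathcal K_l(y-y')H_{l-q}(y')\,dy',\qquad\int\mathcal K_l=A_l^{-1}\sum_k\chi_l^2Q. \tag{15}$$

Here $\mathcal K_l$ is $A_l^{-1}$ times the square of the matrix kernel of $\chi_lQ$, and it decays rapidly beyond the distance $2^{-l}$. The angular average of $Q$ is $\frac25I$, because rotations act irreducibly on traceless symmetric tensors. Hence $\int\mathcal K_l$ differs from $I/5$ by at most $C2^{-l}$.

First we remove the sweeping. Let $v=\sum_{l\le i}\varphi_l^2u$. Sum the bounds $\|\varphi_l^2u\|_n\le C2^{-l/3}2^{|l-i|/10}Y_i$, with the extra factor $\min(1,2^{l-i}|w|)$ for the increments of the shells $l\le i$. This gives

$$\|u(x+2^{-i}w)-v(x)\|_n\le C2^{-i/3}\tilde w^{1/2}Y_i. \tag{16}$$

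Regard $v(x)$ as a constant vector and write

$$u\cdot\nabla u=v(x)\cdot\nabla u+\nabla\cdot[(u-v(x))\otimes(u-v(x))].$$

The first part adds a multiple of $v\cdot\nabla_x\Phi$ to the drift of $\Phi$. Its integral over $x$ is zero, so we omit it from now on. The second part, pressure included, adds to the drift of $U_l(y)$ a term $E_l$ with

$$|E_l(y)|\le\frac C\kappa\,2^{(4l-2i)/3}\int\frac{2^{3l}\,|u(y')-v(x)|^2}{(1+2^l|y-y'|)^{100}}\,dy'. \tag{17}$$

By (16), at $y=x+2^{-i}w$ the right side is $O\big(\kappa^{-1}2^{4(l-i)/3}(\tilde w+2^{i-l})\big)$.

Next we show that the larger eddies are slow. The quantity $B_i(x)$ is the norm of a Hilbert-space vector with components

$$2^{-b-\theta|d|/2}G^{1/2}(w)\,U_l(x+\Lambda2^{-j}w),\qquad j=i-bq,\quad l=j+d.$$

The eddy term in the drift of $U_l$ is bounded pointwise by $C(\tau_i/\tau_l)\gamma_lm_l$. We use only that $\tau_i/\tau_l\le\lambda^{-2b/3}2^{(D+1)|d|}$.

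This majorant and the one in (17) change by a bounded factor over the distance $2^{-l}$. Any such function $f$ obeys

$$\Big(\int Gf^2dw\Big)^{1/2}\le C2^{3|d|/2}\int G^{1/2}f\,dw.$$

Moreover $G^{1/2}\tilde w$ is integrable and $Y_l\le(3/2)^b2^{|d|}Y_i$. The sums over $b$ and $d$ converge because $\theta/2>D+10$. Thus the drift of the vector is $O(\varepsilon)$.

By (13) and (15), the trace of its noise covariance is at most

$$C\sum_{b,d}4^{-b}2^{-\theta|d|}\,\frac{\tau_i}{\tau_l}\int G(w)\,B_l^3(x+\Lambda2^{-j}w)\,dw.$$

Bound one factor $B_l$ by $2^b2^{(\theta/2+5)|d|}\tilde w^6B_i(x)$. The trace is then at most $B_i\,O(\varepsilon^2)$, and the Itô correction to the norm is $O(\varepsilon^2)$. The same estimates apply to $B_{i-q}$ and $U_{i-q}(x)$. Hence

$$B_i,\ B_{i-q}\ \text{and}\ U_{i-q}\ \text{have drift }O(\varepsilon)\text{ and variance rate at most }B_i\,O(\varepsilon^2). \tag{18}$$

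Now consider the eddy term in shell $i$ itself. Let $\psi_i=\psi(2^{-i}k)$, with $\psi$ smooth, supported in the plateau and equal to one on the support of $\chi$. Put $V=\psi_iU_i$ and $Z=U_i-V$. Introduce the local norm

$$|f|_g^2=\int g^2(w)\,|f(x+2^{-i}w)|^2dw,\qquad g=(1+|w|/\Lambda_0)^{-30},$$

and set $a_i(x)=|U_i|_g$ and $z_i(x)=|Z|_g$. Band-limitation gives $|U_i|\le Ca_i$ and $|Z|\le Cz_i$. Conversely, $\|a_i\|_n+\|z_i\|_n\le C\|U_i\|_n$.

Let $T$ be any of $U_i,V,Z$. If the coefficients $\gamma_l$ are frozen at $x$, the eddy term in the drift of $T$ becomes $-\mu T+R$, where

$$\mu=\sum_{|l-i|\le1}\mu_l\varphi_l^2,\qquad\mu_l=(\tau_i/\tau_l)\,\gamma_l(x).$$

The remainder $R$ consists of smooth multipliers on the scale $2^i$ applied to $(\gamma_l-\gamma_l(x))U_l$. So (12) and Minkowski's inequality give

$$|R(x)|+|R|_g\le C\Big(\frac{B_i}\lambda+\frac{\delta m_i}\Lambda\Big)\sum_{|l-i|\le1,\ l\ge0}\int\tilde w^{-23}a_l(x+2^{-i}w)\,dw. \tag{19}$$

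All three $\mu_l$ are comparable to $\gamma_i(x)$. Write $\mu T=\mu_{\min}T+\sum(\mu_l-\mu_{\min})\varphi_l^2T$. Each $\varphi_l^2$ is nonnegative, and its commutator with $g$ applied to $T$ has norm at most $C|T|_g/\Lambda_0$. Fixing $\Lambda_0$ large, we obtain

$$(T,\mu T)_g\ge c\,\gamma_i(x)\,|T|_g^2. \tag{20}$$

The constants in (19) and (20) do not depend on $\Lambda$.

We can now bound the amplitude of a shell by the flux that enters it. Take $\delta'=c\delta$ so small that $\delta'a_i\le\delta m_i$, and put

$$\Phi_i=\frac{a_i^n}{(B_i^2+\delta'^2a_i^2)^{1/2}},\qquad\Omega_i=\langle\gamma_i\Phi_i\rangle.$$

Then $\|a_i\|_n^n\le\Omega_i\le C_\delta Y_i^n$ and $\Phi_i\le a_i\,\partial\Phi_i/\partial a_i\le n\Phi_i$. The mean drift of $\Phi_i$ has four parts.

(i) By (20), the frozen damping contributes at most $-c\Omega_i$.

(ii) For $\lambda\ge\Lambda$ the prefactor in (19) is at most $\gamma_i/\Lambda$. At fixed $B_i$ the function $\Phi(a)/a$ is nondecreasing, because $n\ge2$. Therefore $a'\Phi(a)/a\le\Phi(a)+\Phi(a')$. Moving $\gamma_i$ and $B_i$ to shell $l$ and to the point $x+2^{-i}w$ costs a factor $C\tilde w^{12}$. So $R$ contributes at most $C\Lambda^{-1}\sum\Omega_l$, summed over the shells in (19), with $C$ independent of $\Lambda$.

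(iii) The Hessian of $\Phi_i$ with respect to $U_i$ is at most $Ca_i^{n-2}/B_i$. By (12), (13) and (15), the trace of the noise covariance is at most $CB_i(x)\int\tilde w^{-50}H_{i-q}^{2/3}(x+2^{-i}w)\,dw$. This part contributes at most $C\|a_i\|_n^{n-2}e_{i-q}^2$.

(iv) The first derivatives of $\Phi_i$ are at most $C_\delta a_i^{n-2}$. The second derivatives involving $B_i$ are at most $C_\delta a_i^{n-2}/B_i$. By (17), (18) and the Cauchy–Schwarz inequality for the cross variation, all remaining terms contribute at most $C_\delta\varepsilon Y_i^n$.

The sum of the four parts is zero, so Young's inequality gives

$$\Omega_i\le\frac C\Lambda\sum_{|l-i|\le1,\ l\ge0}\Omega_l+Ce_{i-q}^n+C_\delta\varepsilon Y_i^n. \tag{21}$$

Take envelopes of the $n$th roots. The first term is absorbed by fixing $\Lambda$ large, and the last by taking $\varepsilon$ small. For the source shells $l<0$ we have $\|U_l\|_n=e_{l-q}=1$. With (14), this yields for all $i\in\mathbb Z$

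$$Y_i\le Ce^*_{i-q}\le C_1Y_{i-q}. \tag{22}$$

These constants do not depend on $\delta$, so errors of size $\delta Y_i^n$ will be small compared with the flux.

The field $Z$ receives no noise. Apply the chain rule to $z_i^{n-1}$ and use (17), (19) and (20). This gives

$$\langle\gamma_iz_i^{n-1}\rangle\le C(\delta+\varepsilon)Y_i^n. \tag{23}$$

By homogeneity, $(Bz^2)^{n/3}\le\beta(B^n+z^n)+C_\beta Bz^{n-1}$ for every $\beta>0$. Hence $\|B_i^{1/3}|Z|^{2/3}\|_n=o(1)Y_i$.

We turn to the forced part $V=V(x)$, for $i\ge q/2$. Write $B=B_i$. Let $h=B_{i-q}|U_{i-q}|^2$ if $i\ge q$, and $h=1$ otherwise. By (12) and (13),

$$|H_{i-q}-h|\le C\delta B^3,\qquad|h(x+2^{-i}w)-h(x)|\le C\lambda^{-1}\tilde w^{20}B^3(x).$$

On the plateau $\mu=\gamma_i(x)$. So (15), (17) and (19) give

$$\text{drift of }V=-BV+O(\delta+\varepsilon),\qquad\big|\text{covariance rate of }V-\tfrac25hI\big|\le C(\delta+\varepsilon)B^3. \tag{24}$$

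Put $\omega=V/B$ and $\alpha=h/B^3\in[0,C]$. The leading part of the generator is $B\mathcal L_\alpha$, where

$$\mathcal L_\alpha=-\omega\cdot\nabla_\omega+\frac\alpha5\nabla_\omega^2$$

is an Ornstein–Uhlenbeck operator on $\mathbb R^5$. Under its invariant law $\pi_\alpha$, $|\omega|^2$ is distributed as $\alpha\chi_5^2/5$. Thus $\pi_\alpha(|\omega|^{2n/3})=M_n\alpha^{n/3}$.

We use the corrector method of averaging theory [15]. Given $\beta>0$, choose a smooth compactly supported $f$ with $|f-|\omega|^{2n/3}|\le\beta(1+|\omega|^n)$, and let

$$F(\omega,\alpha)=-\int_0^\infty\big(e^{s\mathcal L_\alpha}f-\pi_\alpha f\big)\,ds.$$

The explicit Gaussian formula for $e^{s\mathcal L_\alpha}$ shows that $F$ is smooth up to $\alpha=0$, with $|F|\le C_f(1+|\omega|)$ and $|\nabla_\omega F|\le C_f$. It solves $\mathcal L_\alpha F=f-\pi_\alpha f$.

Let $\sigma(\omega)$ be a smooth cutoff, equal to one for $|\omega|\le\omega_0$ and to zero for $|\omega|\ge2\omega_0$. Take $\Phi=B^{n-1}\sigma F$. As a function of $V,U_{i-q},B_{i-q}$ and $B$, it has first derivatives at most $C_{f,\omega_0}B^{n-2}$ and second derivatives at most $C_{f,\omega_0}B^{n-3}$. By (18) and (24),

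$$|\langle B^n\mathcal L_\alpha(\sigma F)\rangle|\le C_{f,\omega_0}(\delta+\varepsilon)Y_i^n.$$

The difference $\mathcal L_\alpha(\sigma F)-(f-\pi_\alpha f)$ vanishes for $|\omega|\le\omega_0$. Elsewhere it is at most $C_f|\omega|\le C_f|\omega|^n/\omega_0$. Choosing $\beta$, then $\omega_0$, then $\delta$ and $\varepsilon$, we find

$$\big|\langle(B|V|^2)^{n/3}\rangle-M_n\langle h^{n/3}\rangle\big|=o(1)Y_i^n. \tag{25}$$

This is uniform on the compact range of $n$. Finally,

$$|H_i^{1/3}-(B|V|^2)^{1/3}|\le(\delta m_i|U_i|^2)^{1/3}+B^{1/3}|Z|^{2/3},\qquad|H_{i-q}^{1/3}-h^{1/3}|\le C\delta^{1/3}B.$$

Together with (23) and (25), these give the basic recursion

$$|e_i^n-M_ne_{i-q}^n|=o(1)Y_i^n,\qquad i\ge q/2. \tag{26}$$

To iterate it, call the shells $Jq\le i<(J+1)q$ block $J$, and let $X_J$ be the maximum of $e_i^n$ over that block. Thus $X_J=1$ for $J<0$. For $i$ in block $J$, two applications of (22) give $Y_i\le Ce^*_{i-2q}$.

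In this envelope the shells $l\ge Jq$ contribute at most $C\lambda^{-1/10}Y_i$, which is absorbed on the left. A shell of block $J-b$ has weight at most $(2/3)^{b-3}$. Since $(2/3)^n<1/2$,

$$Y_i^n\le C\max_{b\ge1}2^{-b}X_{J-b}. \tag{27}$$

Hölder's inequality, with $M_3=1$ and $M_6=7/5$, gives $M_n>0.89$ for $n\ge2$. So (27), and (26) at $i=q-1$, give $1/2\le X_0\le C$.

Suppose that $X_{J'}\ge X_{J'-1}/2$ for all $J'<J$. Then the maximum in (27) is $X_{J-1}/2$, and (26) applies to every shell of block $J\ge1$. By induction,

$$X_J=(M_n+o(1))X_{J-1}\quad(J\ge1),\qquad Y_i^n\le CX_J\quad\text{in block }J. \tag{28}$$

We pass to the structure functions. Let $\lambda^{-J-2}<r\le\lambda^{-J-1}$ with $J\ge0$. From (16) and (28), $S_n(r)\le C_\lambda r^{n/3}X_J$.

For the lower bound, take the shell of block $J$ at which $e_i^n=X_J$. Since $e_i\le\|\gamma_i\|_n^{1/3}\|U_i\|_n^{2/3}$, (14) and (28) give $\|U_i\|_n^n\ge cX_J$. The average of $\hat r\,\Delta u$ over the directions $\hat r$ acts on solenoidal fields as the multiplier $j_1(|k|r)/(|k|r)-1/3$, where $j_1$ is the spherical Bessel function. This multiplier is smooth and does not vanish on shell $i$, where $\frac34\lambda^{-2}\le|k|r\le1$. Inverting it gives $\|U_i\|_n\le C_\lambda2^{i/3}S_n(r)^{1/n}$. Therefore

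$$c_\lambda\,r^{n/3}X_J\le S_n(r)\le C_\lambda\,r^{n/3}X_J, \tag{29}$$

and (9) follows from (28).

For $n=3$ the error in the exponent is removed by the energy balance. Let $i=(J+1)q-1$ and $\bar u=\Pi^{1/2}u$, where $\Pi$ is the smooth low-pass multiplier equal to $\sum_{l\le i}\varphi_l^2$ on the nonzero modes.

In the balance for $\langle|\bar u|^2\rangle/2$, the forces supply $\kappa\sum_{l\le i}\langle H_{l-q}\rangle$. The eddy viscosity removes $\kappa\sum_{l\le i}\langle H_l\rangle$, up to terms from the overlap of shells $i$ and $i+1$. The overlap lies outside both plateaus. These terms are therefore at most $C\kappa\sum_{l=i,i+1}\langle\gamma_lm_lz_l\rangle$, which is $\kappa\,o(1)Y_i^3$ by (23).

As in [16], advection contributes $\langle\nabla\bar u:(\overline{u\otimes u}-\bar u\otimes\bar u)\rangle$. The stress in parentheses is unchanged when $v(x)$ is subtracted from $u$, so (16) bounds this term by $CY_i^3$. Dividing by $\kappa$ and telescoping, we obtain

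$$\sum_{l\in\text{block }J}\langle H_l\rangle=q+o(1)X_J. \tag{30}$$

The left side lies between $X_J$ and $qX_J$. Hence $1/2\le X_J\le2q$, and (29) gives (10).

It remains to construct regular solutions. For an integer $N$, multiply the damping of shell $i$ by $2^{D(i-N)_+}$. Keep the force only for $i\le N$, and replace $H_{i-q}$ in it by $\min(H_{i-q},N)$. The noise is then bounded. Since $\gamma_i\ge2^{-1-i/q}$, the damping dominates a hyperviscosity of order $D$.

Itô's formula for powers of the energy bounds the mean of $\|u\|_{L^2}^s\|u\|^2_{H^{D/2}}$ for every $s\ge0$, uniformly over Galerkin approximations. All coefficients are continuous on $L^2$, so the compactness method of [17] gives a stationary martingale solution. By Bernstein's inequality and $D=8n_0$, its norms $\|U_i\|_{4n_0}$ are bounded in $i$.

The derivation of (22) used only upper bounds on the noise, the stated bound on $\tau_i/\tau_l$, and the comparability of neighboring rates. All three hold for the modified rates. So (22) holds at $n=2n_0$, uniformly in $N$, and we make our choice of parameters to cover this order too.

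By the definition of the envelope, $Y_{-q}\le\max(1,\lambda^{-1/10}Y_0)$. Hence (22) gives $Y_0\le C_1$ for large $\lambda$, and then

$$\|U_i\|_{2n_0}\le CC_1^{i/q}\le C2^{i/20}.$$

The approximations are thus bounded in $H^{1/4}$ with $2n_0$ moments. Each Fourier mode obeys an Itô equation whose drift and variance are continuous on $L^2$ and grow at most cubically. A second use of compactness, as $N\to\infty$, gives a stationary solution of (6) satisfying (7). This completes the proof.

Table I compares (8) with published data. We have set $\lambda=4$ to match the observed size of the anomaly. This value, and the entry $n=1$, lie outside the range of the theorem, so the comparison is an extrapolation.

With this one choice, (8) lies within the error bars of the simulations [18] at all seven listed orders, while (2) lies outside all seven. It also agrees with the jet data. The older boundary-layer values at $n=4,6,8$ are closer to (2). The data do not distinguish (8) from the She–Leveque formula. The advance over that formula and over (2) is that (8) is proved from an equation of motion.

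The theorem concerns the closure (6) and not the unmodified Navier–Stokes equations. At large $\kappa$ the eddy terms carry most of the flux, and at large $\lambda$ the cascade proceeds in long steps. Real turbulence has neither large parameter. Our bounds are for absolute moments, so they do not give the coefficient in (1). They determine the exponents with $n\ne3$ only to within $\eta/\ln\lambda$, and the explicit formula is not proved for $n<2$. Whether the ratios (11) remain accurate when $\kappa$ and $\lambda$ are of order one is open.

**Table I.** The last two columns are the measurements tabulated in [6].

| $n$ | Eq. (8), $\lambda=4$ | Eq. (2) | Ref. [8] | Simulation [18] | Boundary layer | Jet |
|---|---|---|---|---|---|---|
| 1 | 0.366 | 0.405 | 0.364 | 0.366 ± 0.007 | 0.384 ± 0.023 | |
| 2 | 0.698 | 0.726 | 0.696 | 0.696 ± 0.009 | 0.714 ± 0.025 | 0.70 ± 0.01 |
| 4 | 1.276 | 1.243 | 1.280 | 1.29 ± 0.03 | 1.21 | 1.28 ± 0.03 |
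| 5 | 1.527 | 1.464 | 1.538 | 1.54 ± 0.03 | 1.53 | 1.50 ± 0.05 |
| 6 | 1.757 | 1.668 | 1.778 | 1.77 ± 0.04 | 1.66 | 1.75 ± 0.10 |
| 7 | 1.967 | 1.859 | 2.001 | 1.98 ± 0.06 | | |
| 8 | 2.159 | 2.038 | 2.211 | 2.17 ± 0.07 | 2.05 | |
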